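\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.08in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rt}{\widetilde{\mathbb R}}
\newcommand{\G}{\mathcal G}
\newcommand{\s}{\mathfrak s}
\newcommand{\sr}{\mathsf r}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\KR}{\mathit{KR}}
\newcommand{\spinc}{\ensuremath{\operatorname{spin}^c}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\ind}{ind}

\title{Orientations in real Seiberg--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the orientability problem for real Seiberg--Witten theory in dimensions three and four. The obstructions are computed using spin structures on the fixed set. They vanish for the framed theory of every link in $S^3$ and every surface in $S^4$, but not in general. We also give a canonical sign to Miyazawa's degree of a $2$-knot, in every \spinc\ structure.
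\end{abstract}

\maketitle

\section{Introduction}

Real Seiberg--Witten theory counts the solutions that are fixed by a conjugate-linear lift of an involution. It goes back to Tian and Wang \cite{TW} and, for free involutions, to Nakamura \cite{Nak}. Li \cite{Li22,Li26} constructed the associated Floer homologies, and Miyazawa \cite{Miy} used the theory to find exotic projective planes in $S^4$.

Ordinary Seiberg--Witten moduli spaces are orientable because the Dirac operator is complex linear. Its real part has no complex structure, and orientability has been a problem since \cite{TW}. In dimension four, Baraglia \cite{Bar} defined integer invariants under the hypothesis that the real Dirac index bundle has even rank and $w_1=0$. In dimension three, real monopole Floer homology was set up over $\mathbb F_2$. Even when orientability is clear, as for $2$-knots, Miyazawa's degree is defined only up to sign.

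The purpose of this paper is to compute the obstructions to orientability for all real $3$- and $4$-manifolds, and to remove the sign ambiguity for $2$-knots. The main idea comes from the work of Li and Manolescu on gradings \cite{LM}. They observed that a real \spinc\ structure induces a spin structure on a normally framed fixed set, and that this spin structure governs the parity of the real Dirac index. We show that it also governs the mod-two indices of families.

\subsection{Setup and notation}
Let $M$ be a closed connected oriented manifold of dimension $3$ or $4$. Let $\tau$ be an orientation-preserving involution whose fixed set is empty or has codimension two, and write $M'=M/\tau$. Fix a real \spinc\ structure $(\s,\sr)$. Thus $\sr$ is a conjugate-linear involution of the spinor bundle, covering $\tau$ and compatible with Clifford multiplication $\rho$.

The real gauge group $\G$ consists of the maps $u\colon M\to S^1$ with $u\circ\tau=\bar u$. Such a map equals $\pm1$ on each component of the fixed set. The \emph{framed} gauge group $\G_0$ consists of those equal to $+1$ on the whole fixed set. The identity components are contractible, and
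\[
\Gamma:=\pi_0\G\cong\{\pm1\}\times H^1(M;\Z)^{-\tau^*};
\]
see \cite[Section 2]{Bar}. If the fixed set is nonempty, $\Gamma_0:=\pi_0\G_0$ is a free abelian subgroup of $\Gamma$. The irreducible configuration space is a $K(\Gamma,1)$, and the framed configuration space is a $K(\Gamma_0,1)$.

Elements $u_1,\dots,u_k\in\G$ define a family of real Dirac operators over the torus $T^k$. Its index lies in $\KO^{\epsilon}(T^k)$, where $\epsilon=1$ in dimension three and $\epsilon=0$ in dimension four. Denote the component of the index on the top cell by
\[
\xi(u_1,\dots,u_k)\in \KO^{\epsilon-k}(\mathrm{pt}).
\]
These components determine the index of the family over the real Picard torus (Lemma~\ref{lem:components}).

\subsection{The three-dimensional case}
Write $M=Y$, with fixed link $C$. Then $\xi(u_1)$ is an integer, while $\xi(u_1,u_2)$ and $\xi(u_1,u_2,u_3)$ lie in $\Z/2$.

Let $(n_1,n_2)$ be a normal framing of a component $C_j$. Along $C_j$, the involution $i\rho(n_1)$ commutes with $\sr$, and its $(+1)$-eigenspaces in the real spinors form a real line bundle. This is the induced spin structure of \cite[Section 3.2]{LM}. Set $\lambda_j=1$ if the line bundle is trivial, and $\lambda_j=0$ otherwise.

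After a homotopy, $(u_1,u_2)$ is transverse to $(-1,-1)$; see Lemma~\ref{lem:general}. Its preimage
\[
Z=\{u_1=u_2=-1\}
\]
is then a normally framed link. It consists of some components of $C$, together with a link $Z^\circ$ on which $\tau$ acts freely. We also arrange that $u_3|_{Z^\circ}$ is transverse to $-1$.

\begin{theorem}\label{thm:three}
For every real \spinc\ $3$-manifold,
\begin{align*}
\xi(u_1)&=\pm\tfrac12\langle c_1(\s)\cup[u_1],[Y]\rangle,\\
\xi(u_1,u_2)&=\sum_{C_j\subset Z}\lambda_j+\#\{\text{$\tau$-invariant components of }Z^\circ\} \pmod 2,\\
\xi(u_1,u_2,u_3)&=\sum_{C_j\subset Z,\ u_3|_{C_j}=-1}\lambda_j+\tfrac12\,\#\bigl(Z^\circ\cap u_3^{-1}(-1)\bigr)\pmod 2,
\end{align*}
and $\xi(u_1,\dots,u_k)=0$ for $k\ge4$.
\end{theorem}

The signs in a Floer differential come from a \emph{coherent orientation}, that is, from orientations of the determinant lines along paths that are compatible with gluing \cite{FH}, \cite[Section 20]{KM}.

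\begin{theorem}\label{thm:coherent}
~
\begin{enumerate}[label=(\roman*)]
\item The real monopole Floer theory of $(Y,\tau,\s,\sr)$ admits a coherent orientation if and only if $\xi(u,v)=0$ for all $u,v\in\Gamma$.
\item Suppose that $C\neq\emptyset$ and that $\xi(u)$ is even for all $u\in\Gamma_0$, so that the framed theory has a relative $\Z/2$-grading. Then the framed theory admits a coherent orientation if and only if $\xi(u,v)=0$ for all $u,v\in\Gamma_0$.
\end{enumerate}
\end{theorem}

Both conditions can fail; see \S\ref{ss:torus}. For links, the framed obstructions disappear.

\begin{corollary}\label{cor:links}
Suppose $H_1(Y';\Z/2)=0$, as is the case for the double branched cover of a link in $S^3$. Then the framed theory admits a coherent orientation, for every real \spinc\ structure. If $c_1(\s)$ is torsion, the entire index class vanishes on the framed Picard torus.
\end{corollary}

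\subsection{The four-dimensional case}
Write $M=X$, with fixed surface $F$. The first Stiefel--Whitney class of the Seiberg--Witten determinant line is the homomorphism $\xi\colon\Gamma\to\Z/2$.

Given $u\in\G$, assume that $i$ is a regular value, and let $A=u^{-1}(i)$. The region $X_-=\{\operatorname{Re}u\le0\}$ has boundary $A\sqcup\tau A$. It contains the part $F_-$ of $F$ on which $u=-1$. Following \cite{LM}, we cap the two boundary pieces by a \spinc\ filling and its conjugate. This gives a closed real \spinc\ manifold $\widehat X_-$.

\begin{theorem}\label{thm:four}
~
\begin{enumerate}[label=(\roman*)]
\item For every real \spinc\ $4$-manifold and every $u\in\G$,
\[
\xi(u)=\frac{c_1(\widehat X_-)^2-\sigma(\widehat X_-)}{8}\pmod 2.
\]
\item Suppose that a map $f\colon X\to\C$ with $f\circ\tau=-f$ vanishes transversely, exactly along $F$. Let $\s_F$ be the spin structure that $\sr$ and the framing $df$ induce on $F$. Let $\Sigma\subset A$ be the preimage of a generic ray under $f$. Then
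\[
\xi(u)=\Arf(F_-,\s_F)+\tfrac12\langle c_1(\s),[\Sigma]\rangle\pmod 2.
\]
\item If $H_1(X';\Z/2)=0$, then $\xi$ vanishes on $\Gamma_0$. Hence the framed moduli spaces are orientable.
\end{enumerate}
\end{theorem}

A map $f$ as in (ii) exists when the cover is determined by an oriented Seifert hypersurface: take the square root of a function on $X'$ that cuts out $F$. Part (iii) applies to all surfaces in $S^4$, orientable or not.

\subsection{The degree invariant}
Let $X$ be the double branched cover of a $2$-knot $S\subset S^4$. Its real \spinc\ structures correspond to the characters $\chi$ of the finite group $H_1(X;\Z)$. Miyazawa \cite{Miy} attaches a nonnegative integer $|\deg(S,\chi)|$ to each of them.

\begin{theorem}\label{thm:sign}
There is an integer invariant $\deg(S,\chi)$ of the pair $(S,\chi)$, depending on no further choices, whose absolute value is Miyazawa's invariant.
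\end{theorem}

The signs carry new information. The spun trefoil has degrees $(1,1,1)$, while the $2$-twist spun trefoil has degrees $(1,-1,-1)$; see \S\ref{ss:twist}. For surfaces of higher genus, the determinant line has no natural orientation in general; see \S\ref{ss:tori}.

\subsection{Comparison to earlier work}
For ordinary monopoles, the class of the Dirac family over the Picard torus of a $3$-manifold is given by $c_1$ and the triple cup product \cite[Section 35]{KM}. Theorem~\ref{thm:three} is the real counterpart. Orientability for Dirac families on real curves was studied by Okonek and Teleman \cite{OT}. Integer coefficients in real Heegaard Floer homology were proposed in \cite{GM} and studied by Bonciocat \cite{Bon}. We do not compare his results with ours.

Theorem~\ref{thm:coherent} concerns the determinant lines. The passage from a coherent orientation to a complex over $\Z$ is as in \cite[Sections 20 and 22]{KM}, and we do not repeat it. The vanishing in Corollary~\ref{cor:links} is the real version of the hypothesis under which Sasahira and Stoffregen \cite{SS} construct Floer spectra. We do not construct such a spectrum here.

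\subsection{Organization of the paper}
Section~\ref{sec:families} expresses $\xi$ as a pushforward in $\KR$-theory. Sections~\ref{sec:three} and~\ref{sec:four} treat dimensions three and four. Theorem~\ref{thm:sign} is proved in Section~\ref{sec:sign}, and Section~\ref{sec:examples} contains examples.

\section{Real Dirac families}\label{sec:families}

\subsection{Pushforwards}
Let $\Rt$ be the line with the involution $-1$, and let $\eta\in\KO^{-1}(\mathrm{pt})$ be the generator. Recall that $\eta^2\ne0$ and $\eta^3=0$.

A real \spinc\ structure modelled on $\R^p\oplus\Rt^q$ is an orientation for Atiyah's $\KR$-theory; we say it has \emph{type} $(p,q)$. In dimensions $3$, $4$ and $5$, our structures have types $(1,2)$, $(2,2)$ and $(3,2)$. We use the following standard facts \cite{At66,AS71,Sch}.

\begin{enumerate}[label=(K\arabic*)]
\item Let $M$ be closed, of type $(p,q)$, and let $T$ be a compact space with trivial involution. There is a $\KO^*(T)$-linear pushforward
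\[
\pi_!\colon\KR^j(M\times T)\to\KO^{j-p+q}(T).
\]
It sends a Real bundle to the index of the twisted Dirac family, and it is invariant under bordism.
\item Let an equivariant map $g\colon M\to\Rt^k\cup\{\infty\}$ be transverse to $0$, where $k\le q$. Then $Z=g^{-1}(0)$ inherits a structure of type $(p,q-k)$. If $U$ is the Thom class of $\Rt^k$, then $\pi^M_!(x\cdot g^*U)=\pm\pi^Z_!(x|_Z)$.
\item If $M=M_0\sqcup\tau M_0$, then $\pi_!$ is the complex pushforward along $M_0$, followed by Bott periodicity and realification. On the coefficients, realification is multiplication by $2$ in degree $0$, zero in odd degrees, and reduction mod two in degree $-2$.
\end{enumerate}

\subsection{The components of the index}
View the circle $S^1\subset\C$, with complex conjugation, as the compactification of $\Rt$, with origin $-1$ and point at infinity $1$. The Poincar\'e bundle over $S^1\times\R/\Z$ is
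\[
P=(S^1\times\R\times\C)\big/\bigl((z,s+1,w)\sim(z,s,zw)\bigr),
\]
with the Real structure $(z,s,w)\mapsto(\bar z,s,\bar w)$. It is trivialized where $z=1$ or $s=0$, and $P-1$ is the Bott generator on the smash product. We may therefore regard $P-1$ as a Thom class $\beta\in\KR^{-1}(S^1,1)$ of $\Rt$. Over $z=-1$, the real part of $P$ is the M\"obius bundle. Hence
\begin{equation}\label{eq:beta}
\beta|_{1}=0,\qquad \beta|_{-1}=\eta.
\end{equation}
In particular, the Euler class of $\Rt$ is $\eta$.

\begin{lemma}\label{lem:components}
We have
\begin{equation}\label{eq:xi}
\xi(u_1,\dots,u_k)=\pm\pi_!(u_1^*\beta\cdots u_k^*\beta).
\end{equation}
This is additive in each variable, and $\xi(u_1,\dots,u_k,-1)=\eta\,\xi(u_1,\dots,u_k)$. The component of the index on the cell of $T^k$ labelled by $I\subset\{1,\dots,k\}$ is $\pm\xi((u_i)_{i\in I})$.
\end{lemma}

\begin{proof}
Let $P_i$ be the pullback of $P$ to $M\times T^k$ under $u_i$ and the $i$th coordinate. The family is the Dirac operator twisted by $P_1\otimes\cdots\otimes P_k$. Now
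\[
P_1\otimes\cdots\otimes P_k=\sum_I\prod_{i\in I}(P_i-1),
\]
and the term labelled by $I$ is pulled back from the smash product of the circles in $I$. By (K1), this gives \eqref{eq:xi} and the last assertion.

Over $M\times\R/\Z$ we have $(uv)^*P=u^*P\otimes v^*P$. The product $(u^*P-1)(v^*P-1)$ vanishes, because both factors come from the suspension of $M_+$. Thus $(uv)^*\beta=u^*\beta+v^*\beta$. The formula involving $-1$ follows from \eqref{eq:beta}.
\end{proof}

\section{Coherent orientations in dimension three}\label{sec:three}

\subsection{Localization to a link}
\begin{lemma}\label{lem:general}
After a homotopy in $\G\times\G$, the pair $(u_1,u_2)$ is transverse to $(-1,-1)$.
\end{lemma}

\begin{proof}
Suppose $u_1=u_2=-1$ on $C_j$. Near $C_j$, we can write $(u_1,u_2)=(-e^{ih_1},-e^{ih_2})$, where $h=(h_1,h_2)$ is an equivariant map to $\Rt^2$. Such maps form a convex set. We may therefore arrange that, on a smaller neighbourhood, $h$ is a system of normal coordinates for $C_j$. The other components of $C$ miss the preimage of $(-1,-1)$. Away from $C$ the action is free, so a generic equivariant perturbation achieves transversality.
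\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The complex Dirac operator is the complexification of the real one, so the two have the same spectral flow. This gives the formula for $\xi(u_1)$.

Let $k\geq 2$. The class $u_1^*\beta\cdot u_2^*\beta$ is the pullback of the Thom class of $\Rt^2$. By \eqref{eq:xi} and (K2),
\[
\xi(u_1,\dots,u_k)=\pm\pi_!^Z(u_3^*\beta\cdots u_k^*\beta),
\]
where $Z$ has type $(1,0)$. Thus the spinor bundle of $Z$ is a Real line bundle, and $\pi^Z_!(1)$ is $\eta$ times the dimension of the space of parallel real sections. There are three kinds of contributions.

\emph{Fixed circles.} Along $C_j\subset Z$, the spinor bundle of $Y$ is the tensor product of that of $C_j$ with a fixed Clifford module for $\Rt^2$. Hence the real spinor line of $C_j$ is isomorphic to the eigenline of $i\rho(n_1)$. It has a nonzero parallel section exactly when it is trivial, so $\pi_!(1)=\lambda_j\eta$. Each $u_i$ is constant on $C_j$. By \eqref{eq:beta}, the contribution is $\lambda_j\eta^{k-1}$ if all of $u_3,\dots,u_k$ equal $-1$ on $C_j$, and zero otherwise.

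\emph{Invariant circles in $Z^\circ$.} Here $\tau$ is the rotation $\theta\mapsto\theta+\pi$. Every Real line bundle on this circle is trivial. The real sections are then the functions with $\psi(\theta+\pi)=\overline{\psi(\theta)}$, and the kernel of $d/d\theta$ consists of the real constants. Hence $\pi_!(1)=\eta$.

A real gauge transformation on this circle has degree zero. It can be written as $e^{ih}$, with $h(\theta+\pi)=2\pi n-h(\theta)$, and it is homotopic to the constant $(-1)^n$. So the contribution is $\eta^{k-1}$ if all of $u_3,\dots,u_k$ have $n$ odd, and zero otherwise. Over half of the circle, $h$ joins two values that are symmetric about $\pi n$. Therefore the number of $\tau$-orbits in the preimage of $-1$ is congruent to $n$ mod two.

\emph{Exchanged pairs $Z_0\sqcup\tau Z_0$.} We apply (K3). For $k=2$, the complex pushforward lies in $K^{-1}(\mathrm{pt})=0$. For $k=3$, it is $\pm\deg(u_3|_{Z_0})\in K^{-2}(\mathrm{pt})$. Mod two, this is again the number of $\tau$-orbits in the preimage of $-1$. For $k\ge4$ the contribution is zero, because products in $K^{-1}(Z_0)$ vanish.

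Adding the contributions gives the formulas for $k=2$ and $k=3$. For $k\ge4$ they all vanish, since $\eta^3=0$.
\end{proof}

\subsection{The central extension}
Let $\Gamma'$ be $\Gamma$ or $\Gamma_0$. Up to compact terms, the extended Hessian is the sum of the real Dirac operator and an operator on forms. The latter does not depend on the configuration, and the gauge group acts trivially on it. Only the Dirac family is therefore relevant to orientations.

Fix a base point at which the Dirac operator is invertible, adding a small real constant if necessary. A loop representing $\gamma\in\Gamma'$ gives a Fredholm operator $d/dt+D_t$, of index $\pm\xi(\gamma)$. Let $o(\gamma)$ be the set of two orientations of its determinant line. This is well defined, because the configuration space is aspherical. Gluing makes
\[
\widetilde\Gamma'=\bigsqcup_{\gamma\in\Gamma'}o(\gamma)
\]
a central extension of $\Gamma'$ by $\{\pm1\}$.

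A coherent orientation restricts to a splitting of this extension. Conversely, choose an oriented path from the base point to each nondegenerate configuration. Gluing these paths to an arbitrary one produces a loop, so a splitting determines a coherent orientation.

\begin{lemma}\label{lem:commutator}
If $\xi(u)$ and $\xi(v)$ are even, the commutator of lifts of $u$ and $v$ is $(-1)^{\xi(u,v)}$.
\end{lemma}

\begin{proof}
The commutator is defined for any family of real self-adjoint Fredholm operators over $T^2$, and it is a homotopy invariant. If the spectral flows are even, it is multiplicative under direct sums, since no signs arise from reordering determinant lines. It therefore defines a homomorphism on the subgroup
\[
2\Z\oplus2\Z\oplus\Z/2\subset\Z\oplus\Z\oplus\Z/2=\KO^1(T^2).
\]

On the first two summands, the family is pulled back from a circle. One of the two loops is then constant, and gluing it on either side acts as the identity. So the commutator is trivial.

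The generator of the last summand is pulled back from $S^2$. Both loops are constant, and the homotopy from $uv$ to $vu$ is a loop of loops that generates $\pi_2$ of the space of self-adjoint Fredholm operators. The index of $d/dt+D_t$ identifies the loop space of that space with $\Z\times BO$; compare \cite{AS69}. The determinant line is non-orientable along the generator of $\pi_1(BO)$. So the commutator is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
An extension of a free abelian group by a central $\{\pm1\}$ splits exactly when it is abelian. Thus (ii) follows from Lemma~\ref{lem:commutator}.

For (i), the element $-1\in\Gamma$ is represented by a constant path of invertible operators. Its canonical orientation is a lift of order two. So $\widetilde\Gamma$ also splits exactly when it is abelian. If all $\xi(u)$ are even, we conclude as before.

Suppose that some $\xi(u)$ is odd. Conjugation by the lift of $-1$ acts on $o(u)$ as multiplication of spinors by $-1$ does, that is, by $(-1)^{\xi(u)}=-1$. So the extension does not split. On the other hand, $\xi(u,-1)=\eta\,\xi(u)\ne0$ by Lemma~\ref{lem:components}. Both conditions in (i) fail in this case.
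\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:links}]
Let $u_i\in\G_0$ be generic. Then $A_i=u_i^{-1}(-1)/\tau$ is a closed surface in $Y'\setminus C$. Let $w\in H^1(Y'\setminus C;\Z/2)$ classify the double cover. The normal bundle of $u_i^{-1}(-1)$ is $\Rt$, so the normal bundle of $A_i$ is classified by $w$.

Since $H_1(Y';\Z/2)=0$, the surface $A_1$ is two-sided. Hence $u_1^{-1}(-1)$ is an exchanged pair, and $\xi(u_1)$ is even by (K2) and (K3).

No component of $C$ lies in $Z$, so Theorem~\ref{thm:three} gives
\[
\xi(u_1,u_2)=\langle w,[A_1\cap A_2]\rangle,\qquad
\xi(u_1,u_2,u_3)=\#(A_1\cap A_2\cap A_3)\pmod 2.
\]
The surface $A_2$ bounds a region $R\subset Y'$. The curve $A_1\cap A_2$ bounds $A_1\cap R$, which lies in $Y'\setminus C$. Therefore both expressions vanish. Now apply Theorem~\ref{thm:coherent}(ii). If $c_1(\s)$ is torsion, then $\xi(u_1)=0$ as well, and the index class vanishes by Lemma~\ref{lem:components}.
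\end{proof}

\section{Orientability in dimension four}\label{sec:four}

As before, the operator on forms contributes a trivial line bundle. Over the loop given by $u$, the real Dirac index is the sum of a trivial bundle and $\xi(u)$ times the reduced M\"obius class. So the determinant line has $w_1(u)=\xi(u)$.

For a closed real \spinc\ $4$-manifold $N$, write
\[
d(N)=\pi_!(1)=\frac{c_1^2-\sigma(N)}{8}.
\]

\subsection{Cutting and capping}
\begin{proof}[Proof of Theorem~\ref{thm:four}(i)]
The $3$-manifold $A$ inherits a \spinc\ structure. Since $\Omega_3^{\mathrm{Spin}^c}=0$, it bounds a \spinc\ manifold $W$. Choose a collar $A\times[-1,1]\subset X$, disjoint from its image under $\tau$, on which $u$ depends only on the second coordinate. Attach $W\times[-1,1]$ to $X\times[0,1]$ along this collar in $X\times\{1\}$. Attach a conjugate copy along the image of the collar.

The result is a real \spinc\ bordism from $X$ to $\widehat X_+\sqcup\widehat X_-$, where $\widehat X_+$ is the capped region $\{\operatorname{Re}u\ge0\}$. Extend $u$ over $W\times[-1,1]$ as the same function of the second coordinate, and over the other copy by conjugation.

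On $\widehat X_\pm$, the extension takes values in a conjugation-invariant arc about $\pm1$. It is therefore equivariantly homotopic to the constant $\pm1$. By bordism invariance and \eqref{eq:beta},
\[
\xi(u)=\pi^{\widehat X_+}_!(0)+\pi^{\widehat X_-}_!(\eta)=d(\widehat X_-)\,\eta.\qedhere
\]
\end{proof}

\subsection{The Arf invariant}
On a normally framed fixed surface, the structure given by (K2) has type $(2,0)$ and the involution is trivial. It is thus a spin structure. Its half-spinor bundles are the eigenlines of $\rho(n_1)\rho(n_2)$ in $S^+$, so it is the spin structure of \cite[Section 3.1]{LM}. Its pushforward in $\KO^{-2}(\mathrm{pt})=\Z/2$ is the Arf invariant \cite{At71,Joh}.

The following lemma is a closed version of the parity formula in \cite[Section 3.4]{LM}.

\begin{lemma}\label{lem:arf}
Let $N$ be a closed real \spinc\ $4$-manifold with fixed surface $F$, and let $f\colon N\to\Rt^2$ be equivariant and transverse to $0$. Suppose that $f^{-1}(0)=F\sqcup Z_0\sqcup\tau Z_0$. Then
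\[
d(N)=\Arf(F,\s_F)+\tfrac12\langle c_1,[Z_0]\rangle\pmod2.
\]
\end{lemma}

\begin{proof}
Since $f$ is homotopic to the zero map, $f^*U$ is the Euler class $\eta^2$ of $\Rt^2$. By (K2),
\[
d(N)\,\eta^2=\pi_!^{F}(1)+\pi_!^{Z_0\sqcup\tau Z_0}(1).
\]
The first term is the Arf invariant. By (K3), the second is the reduction of the complex Dirac index of $Z_0$, which is $\frac12\langle c_1,[Z_0]\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(ii) and (iii)]
For (ii), extend $f$ from $X_-$ over the cap $W$, transversely to $0$ and to the chosen ray. Extend it over the other cap by equivariance. Let $Z_0$ be the zero set in $W$. The preimage of the closed ray in $W$ is a homology between $Z_0$ and $\pm\Sigma$. The formula now follows from part (i) and Lemma~\ref{lem:arf}, applied to $\widehat X_-$.

For (iii), let $u\in\G_0$ be transverse to $-1$. The hypersurface $u^{-1}(-1)/\tau$ is two-sided in $X'$, because $H^1(X';\Z/2)=0$. As in the proof of Corollary~\ref{cor:links}, this means that $u^{-1}(-1)$ is an exchanged pair. By (K2) and (K3), $\xi(u)$ is the realification of a class of odd degree, so it vanishes.
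\end{proof}

\section{The sign of the degree}\label{sec:sign}

In \cite{LM}, a grading is fixed by means of an index on a bounding $4$-manifold. We fix the sign of the degree by a mod-two index on a $5$-manifold. No correction term is needed here, because the relevant line bundles have odd order.

\subsection{Bordism with an odd cover}
A \emph{real spin structure} is a spin structure with a lift $\tilde\tau$ such that $\tilde\tau^2=-1$. It gives the real structure $\sr=\tilde\tau j$, where $j$ is the quaternionic structure on spinors. The map $j$ commutes with $\sr$, so spaces of real harmonic spinors are complex vector spaces.

Let $m$ be odd, and let $\mu_m\subset S^1$ be the group of $m$th roots of unity. An \emph{odd cover} is a principal $\mu_m$-bundle $Q$, with an involutive lift of $\tau$ such that $\tau(q\zeta)=\tau(q)\zeta^{-1}$. It determines a flat Real line bundle. Let $\Omega_n(m)$ be the bordism group of closed $n$-manifolds with an involution, a real spin structure and an odd cover. As usual, fixed sets are empty or of codimension two. We write $1$ for the trivial cover.

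\begin{lemma}\label{lem:odd}
For every $(M,Q)$, the class $[M,Q]-[M,1]\in\Omega_n(m)$ has odd order.
\end{lemma}

\begin{proof}
The class is in the kernel of the forgetful map, which is a left inverse of $\Omega_n(1)\to\Omega_n(m)$. It suffices to show that the latter becomes an isomorphism after localizing at $2$. Consider the Conner--Floyd sequence \cite{CF}
\[
\cdots\to\Omega_n^{\mathrm{free}}(m)\to\Omega_n(m)\to\Omega_n^{\mathrm{rel}}(m)\to\Omega_{n-1}^{\mathrm{free}}(m)\to\cdots,
\]
in which the relative term is the bordism group of the normal disc bundles of fixed sets.

Over a fixed point, $\tau$ fixes exactly one point of the fibre of $Q$, because $m$ is odd. So $Q$ is canonically trivial on these disc bundles, and $\Omega^{\mathrm{rel}}_n(m)=\Omega^{\mathrm{rel}}_n(1)$.

In the free case we pass to the quotient. An odd cover is then a lift of the double cover from $\Z/2$ to $\mu_m\rtimes\Z/2$. The classifying space of such structures fibres over the one for $m=1$, with fibre $B\mu_m$. This fibre is acyclic at $2$, so the two Thom spectra are $2$-locally equivalent. The five lemma completes the proof.
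\end{proof}

\subsection{The mod-two index}
On a real \spinc\ $5$-manifold $V$, the real Dirac operator is skew-adjoint. Suppose that $V$ has cylindrical ends, on which the four-dimensional operators are perturbed to be invertible. Let $\alpha(V)\in\Z/2$ be the dimension of the real $L^2$ kernel.

We use the standard properties of this index \cite{AS69,AS71}. It depends only on the data on the ends, it is additive under gluing, and for closed $V$ it is the bordism invariant $\pi_!(1)$.

An invertible operator has a tautological orientation of its determinant line. On a cylinder given by a path $D_t^+$, the index $\alpha$ vanishes exactly when the path preserves these orientations. Indeed, both quantities are additive and homotopy invariant, so it is enough to check one simple crossing. There the equations reduce to $x'=ty$, $y'=tx$, whose $L^2$ solutions form a line.

\begin{lemma}\label{lem:closed}
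If $V$ is a closed real spin $5$-manifold with an odd cover $Q$, then $\alpha(V,Q)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:odd}, $\alpha(V,Q)=\alpha(V,1)$. The kernel of the untwisted operator is a complex vector space.
\end{proof}

\subsection{The definition}
Let $X$ be the double branched cover of a $2$-knot $S$. It is a rational homology sphere, $H_1(X;\Z)$ has odd order $m$, and $\tau$ acts on this group by $-1$. The unique spin structure on $X$ is real. A character $\chi$ determines an odd cover $Q_\chi$, up to unique isomorphism. Twisting the spin structure by these covers gives all the real \spinc\ structures.

Fix an invariant metric. On the Coulomb slice, the real Seiberg--Witten map is $l+c$, where $l=d^+\oplus D^+_\chi$ has index zero and $c$ is compact. Its zero set is bounded. The operator $d^+$ is invertible. Choose a real smoothing operator $K$ such that $D^+_\chi+K$ is invertible, and let $\deg_K$ be the Leray--Schauder degree of $(l+K)^{-1}(l+c)$. Then $|\deg_K|$ is Miyazawa's invariant. Changing the metric and $K$ multiplies $\deg_K$ by the sign with which a connecting path transports the tautological orientation.

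By Lemma~\ref{lem:odd}, for some odd $N$ there is a bordism $V$ from $N$ copies of $(X,1)$ to $N$ copies of $(X,Q_\chi)$. Use the perturbation $K$ on the outgoing ends. On the incoming ends, use a perturbation that commutes with $j$ and makes the operator invertible.

\begin{definition}
The \emph{degree} of $(S,\chi)$ is $\deg(S,\chi)=(-1)^{\alpha(V)}\deg_K$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Changing the outgoing data attaches $N$ copies of one cylinder. Since $N$ is odd, $(-1)^{\alpha(V)}$ changes by the same sign as $\deg_K$. Two choices of incoming data are joined by a path of complex linear operators, which preserves the tautological orientations. So they give the same $\alpha(V)$.

Let $(V_1,N_1)$ and $(V_2,N_2)$ be two choices of bordism. Glue $N_2$ copies of $V_1$ to $N_1$ copies of $-V_2$. By Lemma~\ref{lem:closed},
\[
N_2\,\alpha(V_1)+N_1\,\alpha(V_2)=0.
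\]
Hence $\alpha(V_1)=\alpha(V_2)$.

The only remaining choice is the sign of $\tilde\tau$. Changing it on $X$ and $V$ replaces $\sr$ by $-\sr$. Multiplication by $i$ identifies the two real parts, and preserves both $\alpha(V)$ and $\deg_K$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The three-torus}\label{ss:torus}
Let $Y=(\R/2\pi\Z)^3$, with $\tau(x,y,z)=(-x,-y,z)$. The group $\Gamma$ is generated by $-1$, $u_1=e^{ix}$ and $u_2=e^{iy}$. The link $Z$ is the single fixed circle $\{x=y=\pi\}$, with its constant framing.

Consider the two real spin structures that are periodic in $x$ and $y$. They have the same underlying \spinc\ structure. The one that is periodic in $z$ has $\lambda=1$, so it admits no coherent orientation. The other has $\lambda=0$, and admits one.

Next let $\tau(x,y,z)=(-x,-y,z+\pi)$, with the periodic spin structure. Now $Z$ is one invariant circle with a free action, so $\xi(u_1,u_2)=1$. To introduce a fixed set, join this manifold to the double cover of the unknot along a pair of exchanged points. Choose the points so that $u_1=u_2=1$ near them, after a homotopy, and extend $u_1,u_2$ by $1$. These extensions lie in $\G_0$, and $Z$ is unchanged. The real \spinc\ structure extends with $c_1=0$. We obtain a framed theory that has a relative $\Z/2$-grading but no coherent orientation.

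\subsection{Unknotted tori}\label{ss:tori}
The double branched cover of the unknotted torus in $S^4$ is $X_0=\C P^1\times\C P^1$, with complex conjugation. Give it the real \spinc\ structure with $c_1=(2,2)$. Then $d(X_0)=1$, so by Lemma~\ref{lem:arf} the induced spin structure on the torus has Arf invariant one.

For the split union of two such tori, the cover is $X_0\#X_0\#(S^1\times S^3)$, and $d=2$. There is a real gauge transformation $u$ equal to $+1$ on one torus and $-1$ on the other, with $\widehat X_-=X_0$. By Theorem~\ref{thm:four}, $\xi(u)=1$. Thus the determinant line is non-orientable, although the index is even.

For the connected sum of the two tori, the cover is $X_0\#X_0$ and the determinant line is orientable. Consider the Dehn twist along the neck that rotates the tangent plane of the fixed surface. It is equivariant and acts trivially on homology. It lifts to the spinors as $+1$ on one summand and $-1$ on the other. Its mapping torus is fibrewise bordant to two copies of $X_0\times S^1$, one of them twisted by the M\"obius bundle. So the twist acts on the determinant line by $(-1)^{d(X_0)}=-1$. The other lift acts by the same sign, since $d=2$. Hence a homology orientation does not determine an orientation of the determinant line.

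\subsection{Twist-spun two-bridge knots}\label{ss:twist}
Let $J$ be a two-bridge knot, with double branched cover the lens space $Y$ and spin structure $\s_0$. Write $d(Y,\cdot)$ for the Heegaard Floer correction term, and set
\[
\delta(\chi)=\tfrac12\bigl(d(Y,\s_0\otimes\chi)-d(Y,\s_0)\bigr).
\]
The proof below shows that $\delta(\chi)$ has odd denominator, so it has a parity.

\begin{proposition}
For every character $\chi$, the spin of $J$ has degree $1$, and the $2$-twist spin of $J$ has degree $(-1)^{\delta(\chi)}$.
\end{proposition}

\begin{proof}
In both cases, $X$ is obtained from $(Y\times S^1,\tau\times\mathrm{id})$ by equivariant surgery on a fixed circle $\{p\}\times S^1$. For the spin, the framing is the product one. For the $2$-twist spin, it is rotated once about the fixed axis. Accordingly, the spin structure that extends over the surgery trace $T$ is antiperiodic along $S^1$ in the first case, and periodic in the second. The cover $Q_\chi$ extends over $T$, because it is trivial along the fixed set.

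The circle has codimension three. Hence the product metric on $Y\times S^1$ extends to an invariant metric of positive scalar curvature on $T$, of product form near the boundary \cite{BB,Ga}. By the Lichnerowicz formula, the boundary operators are invertible and $\alpha(T)=0$, with or without the flat twisting. The only Seiberg--Witten solution on $X$ is the reducible. So we may take $K=0$, and $\deg_K=1$.

By Lemma~\ref{lem:odd}, there is a bordism $(W,Q)$ from $N$ copies of $(Y,1)$ to $N$ copies of $(Y,Q_\chi)$, with $N$ odd. Let $V$ be $W\times S^1$, with copies of $\pm T$ attached at its ends. Then $\alpha(V)=\alpha(W\times S^1)$. A harmonic spinor on $W\times S^1$ is constant along $S^1$. Thus $\alpha(V)=0$ in the antiperiodic case, and $\alpha(V)=\ind(W,Q)\bmod2$ in the periodic case.

The untwisted index $\ind(W,1)$ is even. The twisting is flat, so the difference $\ind(W,Q)-\ind(W,1)$ is given by the boundary terms in the Atiyah--Patodi--Singer formula. For lens spaces these are expressed by the correction terms, as recalled in \cite[Section 5.4]{LM}. The difference is therefore $\pm N\delta(\chi)$.
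\end{proof}

For the trefoil, $\delta(\chi)=\pm\frac13$ for both nontrivial characters. This gives the degrees $(1,-1,-1)$ stated in the introduction.

In general, the formula in \cite[Section 5.4]{LM} shows that $\delta(\chi)$ has the same parity as the difference of the Li--Manolescu gradings of the reducibles for $\s_0\otimes\chi$ and $\s_0$. So for two-bridge knots, the signs of the $2$-twist spin recover their gradings, normalized at the spin structure.

\begin{thebibliography}{Li22}

\bibitem[AS69]{AS69} M. F. Atiyah and I. M. Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IH\'ES \textbf{37} (1969).

\bibitem[AS71]{AS71} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators. V}, Ann. of Math. \textbf{93} (1971).

\bibitem[At66]{At66} M. F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. \textbf{17} (1966).

\bibitem[At71]{At71} M. F. Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. \textbf{4} (1971).

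\bibitem[Bar]{Bar} D. Baraglia, \emph{Exotic embedded surfaces and involutions from Real Seiberg--Witten theory}, Internat. J. Math. \textbf{37} (2026); arXiv:2504.00281.

\bibitem[BB]{BB} L. B\'erard-Bergery, \emph{Scalar curvature and isometry group}, in Spectra of Riemannian manifolds, Kaigai, 1983.

\bibitem[Bon]{Bon} C. M. Bonciocat, \emph{Real Heegaard Floer homology with integral coefficients}, arXiv:2608.15027.

\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[FH]{FH} A. Floer and H. Hofer, \emph{Coherent orientations for periodic orbit problems in symplectic geometry}, Math. Z. \textbf{212} (1993).

\bibitem[Ga]{Ga} P. Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. \textbf{5} (1987).

\bibitem[GM]{GM} G. Guth and C. Manolescu, \emph{Real Heegaard Floer homology}, arXiv:2504.09034.

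\bibitem[Joh]{Joh} D. Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. \textbf{22} (1980).

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[Li22]{Li22} J. Li, \emph{Monopole Floer homology and real structures}, arXiv:2211.10768.

\bibitem[Li26]{Li26} J. Li, \emph{Multi-framed real monopole Floer theory}, arXiv:2606.28596.

\bibitem[LM]{LM} J. Li and C. Manolescu, \emph{Absolute mod-two gradings on framed real monopole Floer homology}, arXiv:2611.10927.

\bibitem[Miy]{Miy} J. Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in $4$-manifolds and exotic $P^2$-knots}, arXiv:2312.02041.

\bibitem[Nak]{Nak} N. Nakamura, \emph{$\mathrm{Pin}^-(2)$-monopole invariants}, J. Differential Geom. \textbf{101} (2015).

\bibitem[OT]{OT} C. Okonek and A. Teleman, \emph{Abelian Yang--Mills theory on Real tori and theta divisors of Klein surfaces}, Comm. Math. Phys. \textbf{323} (2013).

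\bibitem[Sch]{Sch} H. Schr\"oder, \emph{$K$-theory for real $C^*$-algebras and applications}, Longman, 1993.

\bibitem[SS]{SS} H. Sasahira and M. Stoffregen, \emph{Seiberg--Witten Floer spectra for $b_1>0$}, arXiv:2103.16536.

\bibitem[TW]{TW} G. Tian and S. Wang, \emph{Orientability and real Seiberg--Witten invariants}, Internat. J. Math. \textbf{20} (2009).

\end{thebibliography}
\end{document}
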